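\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Central Limit Theorem for Linear Eigenvalue Statistics of Band Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of Li and Soshnikov for band random matrices, including their formula for the variance. The linear statistic is compared with a sum over cycles through its gradient, and the comparison follows from the semicircle law and the Pythagorean theorem. The proof works whenever $1\ll b_n\ll n$.
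\end{abstract}

\section{Introduction}

This paper gives an elementary proof that linear eigenvalue statistics of real symmetric band random matrices have Gaussian fluctuations.

We begin with the model. Let $b_n$ be integers with $1\ll b_n\ll n$, that is, $b_n\to\infty$ and $b_n/n\to0$. For $1\le j,k\le n$ put
\[
d_n(j,k):=\min\{|j-k|,\,n-|j-k|\},\qquad I_n:=\{(j,k):d_n(j,k)\le b_n\},\qquad I_n^+:=\{(j,k)\in I_n:j\le k\}.
\]
Let $W_{jk}$, $(j,k)\in I_n^+$, be independent real random variables, whose laws may depend on $n$, with
\begin{equation}\label{2m}
\E W_{jk}=0,\qquad \E W_{jk}^2=(1+\delta_{jk})\sigma^2 .
\end{equation}
The band matrix $M$ is the $n\times n$ matrix with entries
\begin{equation}\label{Mdef}
M_{jk}=M_{kj}=b_n^{-1/2}W_{jk}\quad\text{for }(j,k)\in I_n^+,\qquad M_{jk}=0\quad\text{for }(j,k)\notin I_n.
\end{equation}
Its eigenvalue distribution tends to the semicircle law on $J_\sigma:=[-2\sqrt2\sigma,2\sqrt2\sigma]$, see \cite{MPK}. Writing $X^\circ:=X-\E X$, we study the fluctuation
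\[
\mathscr M_n^\circ[\varphi]:=(b_n/n)^{1/2}\,(\Tr\varphi(M))^\circ .
\]

Li and Soshnikov \cite{LS} proved that $\mathscr M_n^\circ[\varphi]$ is asymptotically normal when $b_n\gg\sqrt n$. Following Lytova and Pastur \cite{LP}, they derive an integral equation from a cumulant expansion, and they evaluate its terms by means of Dyck paths and a hypergeometric identity. Jana, Saha and Soshnikov \cite{JSS} gave a resolvent proof for $\varphi\in H^s$, $s>5/2$. Shcherbina \cite{Sh} removed the restriction $b_n\gg\sqrt n$ for $\varphi\in H^s$, $s>2$, and i.i.d.\ entries with $4+\varepsilon$ moments, by applying the martingale Central Limit Theorem to resolvents. Earlier, Anderson and Zeitouni \cite{AZ} had treated bands of width proportional to $n$. They enumerate tuples of closed walks, and then pass from polynomials to $C^1$ functions by the Poincar\'e inequality. For polynomial $\varphi$ and a smaller class of entries, Adhikari, Jana and Saha \cite{AJS} deduce asymptotic normality, without the value of the variance, from Chatterjee's second order Poincar\'e inequality \cite{Ch}.

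We replace $\Tr\varphi(M)$ by a linear combination of sums over cycles, whose terms are orthogonal and whose limit law is easy to find. The principle behind this replacement is known. Chebyshev polynomials of a random matrix correspond to non-backtracking walks \cite{So,FS}, and their traces correspond to cycles \cite{AZ,SSB,BM}. What we contribute is a way to justify it without classifying walks. By the Poincar\'e inequality, it is enough to compare the \emph{gradients} of the two quantities, and only to the precision of a law of large numbers. At that precision, an exact orthogonality relation reduces the comparison to the semicircle law (Lemma \ref{key}). No resolvents, cumulant expansions, integral equations or bounds on the operator norm of $M$ are needed.

\section{Statement of Main Results}

The first theorem concerns entries that satisfy the Poincar\'e inequality, which is recalled in Appendix \ref{appP}.

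\begin{thm}\label{main}
Let $M$ be given by (\ref{2m})--(\ref{Mdef}) with $1\ll b_n\ll n$. Suppose that
\begin{enumerate}
\item every $W_{jk}$ satisfies the Poincar\'e inequality with a constant $m>0$ independent of $n,j,k$;
\item $\E W_{jk}^4=\mu_4$ for $j\ne k$, with $\mu_4$ independent of $n,j,k$.
\end{enumerate}
Put $\kappa_4=\mu_4-3\sigma^4$. If $\varphi:\R\to\R$ has a bounded continuous derivative, then $\mathscr M_n^\circ[\varphi]$ converges in distribution to the centered Gaussian law with variance
\begin{align}
\Var_{band}[\varphi]={}&\iiint_{J_\sigma^3}
\frac{(\varphi(x)-\varphi(\lambda))\varphi'(y)\sqrt{8\sigma^2-x^2}\sqrt{8\sigma^2-y^2}}{4\pi^4(x-\lambda)\sqrt{8\sigma^2-\lambda^2}}
F_\sigma(x,y)1_{\{x\ne y\}}\,dx\,dy\,d\lambda\nonumber\\
&+\frac{\kappa_4}{16\pi^2\sigma^8}\left(\int_{J_\sigma}\frac{\varphi(\lambda)(4\sigma^2-\lambda^2)}{\sqrt{8\sigma^2-\lambda^2}}\,d\lambda\right)^2,\label{var}
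\end{align}
where $F_\sigma$ is the improper integral
\begin{equation}\label{F}
F_\sigma(x,y):=\int_{-\infty}^\infty
\frac{(s^3\sin s-s\sin^3s)\,ds}{2\sigma^2(s^2-\sin^2s)^2-(s^3\sin s+s\sin^3s)xy+s^2\sin^2s\,(x^2+y^2)}.
\end{equation}
\end{thm}

For smoother test functions, the same argument needs only five moments.

\begin{thm}\label{five}
In Theorem \ref{main}, replace the first assumption by
\[
\sigma_5:=\sup_n\max_{(j,k)\in I_n^+}\E|W_{jk}|^5<\infty .
\]
Then the conclusion holds for every real function $\varphi(\lambda)=\int e^{it\lambda}\hat\varphi(t)\,dt$ with $\int(1+|t|^3)|\hat\varphi(t)|\,dt<\infty$.
\end{thm}

\begin{rem}
These statements contain Theorems 2.1 and 2.2 of \cite{LS}. The first of those also assumes identically distributed entries and $b_n\gg\sqrt n$. The second also assumes $b_n\gg\sqrt n\ln n$, a common third cumulant, $\kappa_4=0$, and one more moment of $\hat\varphi$. The range $1\ll b_n\ll n$ was reached, under other hypotheses, in \cite{Sh}.
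\end{rem}

\begin{rem}
The proof produces the variance in the form
\begin{equation}\label{series}
\Var_{band}[\varphi]=\sum_{l\ge1}l\,\gamma_{l-1}a_l^2+\frac{\kappa_4}{\sigma^4}a_2^2,
\qquad a_l:=\frac1\pi\int_0^\pi\varphi(2\sqrt2\sigma\cos\theta)\cos l\theta\,d\theta .
\end{equation}
Here, for independent $\xi_1,\xi_2,\dots$ uniform on $[-1,1]$ and $l\ge0$,
\begin{equation}\label{gamma}
\gamma_l:=\mathbb P(|\xi_1+\dots+\xi_l|\le1)=\frac1\pi\int_{-\infty}^\infty\Big(\frac{\sin s}s\Big)^{l+1}ds,
\end{equation}
the equality being L\'evy's inversion formula. In particular $\gamma_0=\gamma_1=1$. These constants and their relation to $F_\sigma$ appear in \cite{LS}.
\end{rem}

Section 3 contains the proof of Theorem \ref{main}, and Section 4 the two additional steps needed for Theorem \ref{five}. The Appendix states the two general results that we quote, namely the Efron--Stein inequality and the martingale Central Limit Theorem, and recalls the proof of the semicircle law.

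\section{Proof of Theorem \ref{main}}

\subsection{Comparison with Cycle Sums}\label{comp}

Replacing $W$ by $W/(\sqrt2\sigma)$ and $\varphi(x)$ by $\varphi(\sqrt2\sigma x)$ changes neither the statistic nor the expressions (\ref{var}) and (\ref{series}). From now on we therefore take $2\sigma^2=1$. We write $b=b_n$ and assume that $n$ is large. Implied constants may depend on fixed parameters such as $p,l,K,\varphi$, but not on $n$ or on matrix indices.

Each moment of the $W_{jk}$ is uniformly bounded (Appendix \ref{appP}). Of this and the second assumption we keep only the weaker properties
\begin{equation}\label{mom}
\E|M_{jk}|^p=O(b^{-1-p/4})\ \text{ for each }p\ge4,\qquad \max_{(j,k)\in I_n^+,\ j\ne k}|\E W_{jk}^4-\mu_4|\to0,
\end{equation}
so that the argument can be reused in Section 4.

Let $\mu(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. The Chebyshev polynomials $U_l(2\cos\theta)=\sin((l+1)\theta)/\sin\theta$, $l\ge0$, are monic and form an orthonormal basis of $L^2(\mu)$. For real random $n\times n$ matrices put
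\[
\langle A,B\rangle:=\frac1n\,\E\sum_{j,k}A_{jk}B_{jk},\qquad \|A\|_2^2:=\langle A,A\rangle .
\]
The semicircle law (Appendix \ref{appS}) gives, for every continuous real $h$ of at most polynomial growth,
\begin{equation}\label{sc}
\|h(M)\|_2^2\to\int h^2\,d\mu .
\end{equation}

A \emph{walk} of length $l$ is a sequence $w=(i_0,\dots,i_l)$ with all $(i_{r-1},i_r)\in I_n$. Its edges are the unordered pairs $\{i_{r-1},i_r\}$, and its weight is $M_w:=M_{i_0i_1}\cdots M_{i_{l-1}i_l}$. A walk is a \emph{path} if its vertices are distinct. Define the path matrices $P_l$, $l\ge0$, and the cycle sums $S_l$, $l\ge1$, by
\[
(P_l)_{jk}:=\sum_{\substack{\text{paths $w$ of length $l$}\\ \text{from $j$ to $k$}}}M_w,
\qquad
S_l:=\sum_{i_1,\dots,i_l\text{ distinct}}M_{i_1i_2}M_{i_2i_3}\cdots M_{i_li_1}.
\]
Thus $P_0$ is the identity matrix, and
\begin{equation}\label{S}
S_1=\sum_jM_{jj},\qquad S_2=2\sum_{j<k}M_{jk}^2,\qquad S_l=2l\sum_\Gamma M_\Gamma\quad(l\ge3),
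\end{equation}
where $\Gamma$ runs over the unrooted, unoriented cycles with $l$ vertices and with edges in $I_n$, and $M_\Gamma$ is the product of the entries along $\Gamma$.

Fix $K\ge2$. With $a_l$ as in (\ref{series}), set
\[
\Phi_K:=\Tr\varphi(M)-\sum_{l=1}^Ka_lS_l,\qquad G_K:=\varphi'(M)-\sum_{l=1}^Kla_lP_{l-1}.
\]
The matrix $G_K$ gives the gradient of $\Phi_K$. Indeed, for $(j,k)\in I_n^+$ let $D_{jk}$ be the derivative in the variable $M_{jk}=M_{kj}$. Then
\begin{equation}\label{der}
D_{jk}\Tr\varphi(M)=(2-\delta_{jk})\,\varphi'(M)_{jk},\qquad D_{jk}S_l=(2-\delta_{jk})\,l\,(P_{l-1})_{jk}.
\end{equation}
The first formula is clear for polynomials, and extends by $C^1$ approximation on bounded intervals. The second is read off from (\ref{S}): for $l\ge3$, deleting the edge $\{j,k\}$ is a bijection from the cycles containing it to the paths of length $l-1$ from $j$ to $k$. Consequently,
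\begin{equation}\label{grad}
\frac bn\sum_{(j,k)\in I_n^+}\E\Big(\frac{\partial\Phi_K}{\partial W_{jk}}\Big)^2\le2\|G_K\|_2^2 .
\end{equation}

The theorem rests on two propositions, which are proved in the next two subsections. Neither uses the Poincar\'e inequality.

\begin{prop}\label{propG}
Assume (\ref{mom}). Then $\sum_ll^2a_l^2<\infty$ and $\lim_{n\to\infty}\|G_K\|_2^2=\sum_{l>K}l^2a_l^2$.
\end{prop}

\begin{prop}\label{propZ}
Assume (\ref{mom}). Then $Z_K:=(b/n)^{1/2}\sum_{l=1}^Ka_lS_l^\circ$ converges in distribution, as $n\to\infty$, to the centered Gaussian law with variance $V_K:=\sum_{l=1}^Kl\gamma_{l-1}a_l^2+4\kappa_4a_2^2$.
\end{prop}

By the Poincar\'e inequality (\ref{tensor}) and by (\ref{grad}),
\begin{equation}\label{close}
\E(\mathscr M_n^\circ[\varphi]-Z_K)^2=\frac bn\Var\Phi_K\le\frac2m\|G_K\|_2^2 .
\end{equation}
The two propositions then give, for every $x\in\R$,
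\begin{equation}\label{end}
\limsup_{n\to\infty}\big|\E e^{ix\mathscr M_n^\circ[\varphi]}-e^{-x^2V_K/2}\big|\le|x|\Big(\frac2m\sum_{l>K}l^2a_l^2\Big)^{1/2}.
\end{equation}
Letting $K\to\infty$ proves the Central Limit Theorem with the variance (\ref{series}). Subsection \ref{variance} converts this series into (\ref{var}).

\subsection{Estimate of $G_K$}

Proposition \ref{propG} comes from the following lemma.

\begin{lem}\label{key}
For every $l\ge0$, $\|U_l(M)-P_l\|_2\to0$.
\end{lem}

\begin{proof}
Let $w$ be a path of length $l$, and let $w'$ be a walk of length at most $l$ with the same starting point. The entries are independent and centered, so $\E M_wM_{w'}=0$ unless $w'$ uses all $l$ edges of $w$, and this forces $w'=w$. Since $U_l$ is monic of degree $l$, we obtain the exact identities
\[
\langle U_l(M),P_l\rangle=\langle M^l,P_l\rangle=\|P_l\|_2^2=\frac{\#\{\text{paths of length }l\}}{n(2b)^l}.
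\]
The number of paths lies between $n(2b-l)^l$ and $n(2b)^l$, so $\|P_l\|_2^2\to1$. Also $\|U_l(M)\|_2^2\to1$ by (\ref{sc}). Therefore
\[
\|U_l(M)-P_l\|_2^2=\|U_l(M)\|_2^2-\|P_l\|_2^2\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propG}]
Integration by parts gives
\begin{equation}\label{coef}
\int\varphi'U_{l-1}\,d\mu=\frac2\pi\int_0^\pi\varphi'(2\cos\theta)\sin\theta\sin l\theta\,d\theta=la_l .
\end{equation}
Put $h=\varphi'-\sum_{l\le K}la_lU_{l-1}$. By Parseval's identity, $\sum_{l>K}l^2a_l^2=\int h^2d\mu<\infty$. By Lemma \ref{key}, $\|G_K-h(M)\|_2\to0$. It remains to apply (\ref{sc}) to $h$.
\end{proof}

\subsection{The Limit of $Z_K$}

We prove Proposition \ref{propZ} by computing the variance of $Z_K$ and then applying the martingale Central Limit Theorem. As in \cite{Sh}, the martingale reveals one row at a time.

\begin{lem}\label{lemvar}
$\Var Z_K\to V_K$.
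\end{lem}

\begin{proof}
The variables $M_{jj}$, $M_{jk}^2$ and $M_\Gamma$ in (\ref{S}) are pairwise uncorrelated: either two of them are independent, or one contains to the first power an entry that is absent from the other. Hence the $S_l$ are uncorrelated, and
\[
\frac bn\Var S_1=1=\gamma_0,\qquad \frac bn\Var S_2\to4(\mu_4-\sigma^4)=2\gamma_1+4\kappa_4 .
\]
Let $l\ge3$. Start at any vertex and take $l-1$ independent steps modulo $n$, each uniform on $\{\pm1,\dots,\pm b\}$. Let $q_n$ be the probability that no vertex is repeated and that the last vertex is within distance $b$ of the first. A repetition has probability $O(1/b)$. Once $n>lb$, the second condition says that the sum of the steps lies in $[-b,b]$. Dividing the steps by $b$, we see that $q_n\to\gamma_{l-1}$. There are $n(2b)^{l-1}q_n/(2l)$ cycles with $l$ vertices, each with $\E M_\Gamma^2=(2b)^{-l}$. Thus $\frac bn\Var S_l=lq_n\to l\gamma_{l-1}$.
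\end{proof}

Group the terms of (\ref{S}) by their largest index. This gives $S_l^\circ=\sum_{j=1}^nY_{l,j}$, where
\[
Y_{1,j}=M_{jj},\qquad Y_{2,j}=2\sum_{i<j}(M_{ij}^2)^\circ,\qquad Y_{l,j}=2l\sum_{\Gamma:\,\max\Gamma=j}M_\Gamma\quad(l\ge3).
\]

\begin{lem}\label{lemfour}
For every $l\ge1$, $\E Y_{l,j}^4=O(b^{-2})$.
\end{lem}

\begin{proof}
For $l=1$ this is (\ref{mom}). The sum $Y_{2,j}$ has at most $2b$ nonzero terms. They are independent and centered, with second moments $O(b^{-2})$ and fourth moments $O(b^{-3})$. So $\E Y_{2,j}^4=O((b\cdot b^{-2})^2+b\cdot b^{-3})$.

For $l\ge3$, expand $\E Y_{l,j}^4$ over quadruples of cycles through $j$. Each quadruple contributes $O(b^{-2l})$, by H\"older's inequality and (\ref{mom}). It contributes nothing unless every edge of the union lies in at least two of the four cycles. In that case the union is a connected graph with at most $2l$ edges. If the four cycles coincide, it has $l$ vertices. Otherwise it contains two different cycles, and so has fewer vertices than edges. In both cases it has at most $2l-2$ vertices besides $j$, all within distance $lb$ of $j$. Hence only $O(b^{2l-2})$ quadruples contribute.
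\end{proof}

\begin{proof}[Proof of Proposition \ref{propZ}]
Write $Z_K=\sum_jX_j$ with $X_j=(b/n)^{1/2}\sum_{l\le K}a_lY_{l,j}$. The variable $X_j$ is a function of the upper left $j\times j$ corner of $M$, and it has mean zero given the $(j-1)\times(j-1)$ corner. So the $X_j$ are martingale differences. By Lemma \ref{lemfour}, $\E X_j^4=O(n^{-2})$, and hence $\sum_j\E X_j^4\to0$. Moreover, $X_j$ and $X_k$ are independent when $d_n(j,k)>2Kb$, since they then involve disjoint sets of entries. Therefore
\[
\Var\sum_jX_j^2\le n(4Kb+1)\max_j\E X_j^4=O(b/n)\to0 .
\]
Together with Lemma \ref{lemvar}, these are the conditions (\ref{mclt}) of the martingale Central Limit Theorem.
\end{proof}

\subsection{Variance}\label{variance}

It remains to check that (\ref{var}) equals the series in (\ref{series}). The substitution $\lambda=2\cos\theta$ turns the second term of (\ref{var}) into $4\kappa_4a_2^2$, as required. The first term is
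\begin{equation}\label{first}
\frac1\pi\iint g_\varphi(x)\varphi'(y)F_\sigma(x,y)\,\mu(dx)\mu(dy),\qquad
g_\varphi(x):=\int_{-2}^2\frac{\varphi(x)-\varphi(\lambda)}{x-\lambda}\,\frac{d\lambda}{\pi\sqrt{4-\lambda^2}} .
\end{equation}
The order of integration is immaterial, because the divided difference is bounded and, as we show next, $F_\sigma\in L^1(\mu\otimes\mu)$.

For $|u|<1$ and $x,y\in(-2,2)$ we have the classical formula
\[
Q_u(x,y):=\sum_{l\ge0}u^lU_l(x)U_l(y)=\frac{1-u^2}{(1-u^2)^2-(u+u^3)xy+u^2(x^2+y^2)} .
\]
It follows by putting $x=2\cos\theta$, $y=2\cos\psi$ and summing geometric series; the denominator equals $|1-ue^{i(\theta+\psi)}|^2|1-ue^{i(\theta-\psi)}|^2$. So $Q_u$ is positive with integral $1$. This and Parseval's identity give
\[
\|Q_u-1\|_{L^1(\mu\otimes\mu)}\le\min\{2,\ |u|(1-u^2)^{-1/2}\}\le3|u| .
\]
Now take $u=\sin s/s$. Then (\ref{F}) reads $F_\sigma=\int uQ_u\,ds=\pi+\int u(Q_u-1)\,ds$. Since $\int u^2ds<\infty$, the last integral converges absolutely in $L^1(\mu\otimes\mu)$. By Fubini's theorem and (\ref{gamma}), the expression (\ref{first}) equals
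\[
\sum_{l\ge1}\gamma_{l-1}\Big(\int g_\varphi U_{l-1}\,d\mu\Big)\Big(\int\varphi'U_{l-1}\,d\mu\Big).
\]
In view of (\ref{coef}), we only need $\int g_\varphi U_{l-1}\,d\mu=a_l$. Both sides are linear and continuous in $\varphi\in C^1[-2,2]$. So it suffices to consider the polynomials $T_r(2\cos\theta)=2\cos r\theta$, $r\ge0$, for which $a_l=\delta_{lr}$. We have $g_{T_0}=0$ and $g_{T_1}=1$. For $r\ge1$, the relation $T_{r+1}=xT_r-T_{r-1}$ gives
\[
g_{T_{r+1}}=xg_{T_r}-g_{T_{r-1}}+\int_{-2}^2\frac{T_r(\lambda)\,d\lambda}{\pi\sqrt{4-\lambda^2}}=xg_{T_r}-g_{T_{r-1}} .
\]
Hence $g_{T_r}=U_{r-1}$ for $r\ge1$, and the identity follows from orthonormality. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{five}}

We keep the normalization and notation of Section 3. We need a substitute for the Poincar\'e inequality in (\ref{close}), and we need to remove the assumption (\ref{mom}).

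\subsection{Two Auxiliary Lemmas}

Any law with five moments satisfies a Poincar\'e inequality for quadratic polynomials, and therefore an approximate one for functions that are nearly quadratic.

\begin{lem}\label{approx}
Let $\E\xi=0$, $\E\xi^2\ge1/2$ and $\E|\xi|^5\le\sigma_5$. If $g\in C^2(\R)$ satisfies $|g''(x)-g''(0)|\le L|x|^{1/2}$ for all $x$, then
\[
\Var g(\xi)\le C\,(\E g'(\xi)^2+L^2),
\]
where $C$ depends only on $\sigma_5$.
\end{lem}

\begin{proof}
By Taylor's formula, $g(x)=g(0)+\alpha x+\beta x^2+r(x)$ with $|r(x)|\le L|x|^{5/2}$ and $|r'(x)|\le L|x|^{3/2}$. Hence $\Var g(\xi)\le\E(g(\xi)-g(0))^2\le C(\alpha^2+\beta^2+L^2)$. On the other hand,
\[
\alpha^2+\beta^2\le\E(\alpha+2\beta\xi)^2\le2\,\E g'(\xi)^2+2L^2\,\E|\xi|^3 .\qedhere
\]
\end{proof}

The second lemma is a routine truncation.

\begin{lem}\label{trunc}
The conclusions of Propositions \ref{propG} and \ref{propZ} hold under the assumptions of Theorem \ref{five}.
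\end{lem}

\begin{proof}
Let $\tilde W_{jk}$ be $W_{jk}1_{\{|W_{jk}|\le b^{1/4}\}}$, centered and rescaled so as to satisfy (\ref{2m}). A tilde will mark objects built from $\tilde W$. The discarded part of $W_{jk}$ has fourth moment at most $\sigma_5b^{-1/4}$, so the centering tends to $0$ and the scale factor to $1$, uniformly in $j,k$. Hence
\[
\max_{j,k}\E(W_{jk}-\tilde W_{jk})^4\to0,\qquad |\tilde W_{jk}|\le2b^{1/4}\ \text{ for large }n .
\]
It follows that $\tilde M$ satisfies (\ref{mom}), so both propositions apply to it. We show that $Z_K-\tilde Z_K$ and $G_K-\tilde G_K$ are negligible.

We have $\E(M_{jk}-\tilde M_{jk})^2=o(b^{-1})$ and, by the Cauchy--Schwarz inequality, $\E(M_{jk}^2-\tilde M_{jk}^2)^2=o(b^{-2})$. Replacing one factor at a time gives $\E(M_w-\tilde M_w)^2=o(b^{-l})$, uniformly over paths and cycles $w$ with $l$ edges. The pairs $(W_{jk},\tilde W_{jk})$ are independent and centered. So the differences belonging to distinct terms of (\ref{S}) are orthogonal, as are those belonging to distinct paths from $j$ to $k$. The sum $S_l$ has $O(nb^{l-1})$ nonzero terms, and there are $O(nb^l)$ paths of length $l$. Therefore
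\[
\E(Z_K-\tilde Z_K)^2\to0,\qquad \|P_l-\tilde P_l\|_2\to0 .
\]
Finally, if real symmetric matrices $A,B$ have eigenvalues $\alpha_i,\beta_j$ and orthonormal eigenvectors $e_i,f_j$, then $\Tr(h(A)-h(B))^2=\sum_{i,j}(h(\alpha_i)-h(\beta_j))^2(e_i\cdot f_j)^2$ for every real $h$. This gives
\[
\|\varphi'(M)-\varphi'(\tilde M)\|_2\le\sup|\varphi''|\,\|M-\tilde M\|_2\to0,
\]
and so $\|G_K-\tilde G_K\|_2\to0$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{five}]
The matrix $D_{jk}M$ has operator norm $1$. Iterating Duhamel's formula
\[
D_{jk}e^{itM}=i\int_0^te^{isM}(D_{jk}M)e^{i(t-s)M}ds
\]
shows that $D_{jk}^re^{itM}$ has operator norm at most $|t|^r$. By (\ref{der}),
\[
|D_{jk}^r\Tr\varphi(M)|\le2\int|t|^r|\hat\varphi(t)|\,dt,\qquad r=2,3 .
\]
Also, $D_{jk}^2\sum_{l\le K}a_lS_l$ is the constant $4a_2(1-\delta_{jk})$. Let $g(x)$ be $\Phi_K$ as a function of $x=W_{jk}$, with the other entries fixed. Then
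\[
|g''(x)-g''(0)|\le Cb^{-1}\min\{1,b^{-1/2}|x|\}\le Cb^{-5/4}|x|^{1/2}.
\]
Apply Lemma \ref{approx} to each of the $n(b+1)$ terms in the Efron--Stein inequality (\ref{ES}), and use (\ref{grad}). This yields
\[
\E(\mathscr M_n^\circ[\varphi]-Z_K)^2=\frac bn\Var\Phi_K\le C\,(\|G_K\|_2^2+b^{-1/2}),
\]
with $C$ independent of $n$ and $K$. By Lemma \ref{trunc}, the bound (\ref{end}) holds with $C$ in place of $2/m$. Letting $K\to\infty$ and using Subsection \ref{variance} finishes the proof.
\end{proof}

\section*{Appendix}
\appendix

\section{Poincar\'e Inequality}\label{appP}

A real random variable $\xi$ satisfies the Poincar\'e inequality with constant $m>0$ if $\Var g(\xi)\le m^{-1}\E g'(\xi)^2$ for all $g\in C^1(\R)$. The choice $g(x)=x^p$ gives $\E\xi^{2p}\le(\E\xi^p)^2+p^2m^{-1}\E\xi^{2p-2}$. By induction on $p\ge2$, each moment of $\xi$ is bounded in terms of $m$ and $\E\xi^2$.

Let $\Phi$ be a square integrable function of independent variables $\xi_1,\dots,\xi_N$, and let $\Var_i$ denote the variance in $\xi_i$ with the other variables fixed. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
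\begin{equation}\label{ES}
\Var\Phi\le\sum_i\E\Var_i\Phi .
\end{equation}
If $\Phi$ is $C^1$ and each $\xi_i$ satisfies the Poincar\'e inequality with constant $m$, it follows that
\begin{equation}\label{tensor}
\Var\Phi\le\frac1m\sum_i\E\Big(\frac{\partial\Phi}{\partial\xi_i}\Big)^2 .
\end{equation}

\section{Martingale Central Limit Theorem}

For each $n$, let $X_1,\dots,X_n$ be martingale differences, which may depend on $n$. McLeish's theorem \cite[Theorem 2.3]{McL} states that $\sum_jX_j$ converges in distribution to $N(0,1)$ if $\E\max_jX_j^2$ is bounded and if, in probability, $\max_j|X_j|\to0$ and $\sum_jX_j^2\to1$. In particular, the conditions
\begin{equation}\label{mclt}
\Var\sum_jX_j\to v,\qquad \sum_j\E X_j^4\to0,\qquad \Var\sum_jX_j^2\to0
\end{equation}
imply convergence to $N(0,v)$. This is trivial for $v=0$. For $v>0$, divide by $\sqrt v$ and use $\E\max_jX_j^4\le\sum_j\E X_j^4$ and $\E\sum_jX_j^2=\Var\sum_jX_j$.

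\section{Semicircle Law}\label{appS}

For completeness we derive (\ref{sc}) from (\ref{mom}) by Wigner's argument (see \cite[Section 2.1]{AGZ}). By (\ref{mom}) and the Cauchy--Schwarz inequality, $\E|M_{jk}|^p=o(1/b)$ for every integer $p\ge3$.

Expand $n^{-1}\E\Tr M^l$ over closed walks, and sort the walks into finitely many shapes, up to relabeling of the vertices. A shape contributes only if it uses each of its edges at least twice. A shape with $v$ vertices has $e\ge v-1$ distinct edges and is realized by at most $n(2b)^{v-1}$ walks. The expected weight of each is $O(b^{-e})$, and it is $o(b^{-e})$ if some edge is used three or more times. So only shapes that traverse every edge of a tree exactly twice survive in the limit. There are none for odd $l$, and their number for $l=2r$ is the Catalan number $\frac1{r+1}\binom{2r}r$. Each is realized by $n(2b)^r(1+o(1))$ walks of expected weight $(2b)^{-r}$.

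Thus all moments of the mean eigenvalue distribution converge to those of $\mu$. Since $\mu$ has compact support, this implies weak convergence. The moment bounds also make every function of polynomial growth uniformly integrable, and (\ref{sc}) follows.

\end{document}
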